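\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pp}{\mathsf{p}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

\begin{document}

\title[Fractional variation and complex interpolation]{Fractional variation and complex interpolation between the Hardy space and $BV$}
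\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bru\`e, Calzi, Comi and Stefani asked how the space $BV^\alpha(\R^n)$ of functions with bounded fractional variation is related to the complex interpolation space $(H^1(\R^n),BV(\R^n))_{[\alpha]}$. We show that neither space contains the other, even among functions with zero mean, and that no interpolation method produces $BV^\alpha(\R^n)$. We then find the exact order of the discrepancy: on the interpolation space, the $\beta$-variation is controlled by $(\alpha-\beta)^{-\gamma}$ times the norm as $\beta\to\alpha^-$ if $\gamma>\alpha/2$, and it is not if $\gamma<\alpha/2$. The same exponent is critical for the fractional perimeter of sets. For $n\ge2$, we prove that $(L^1(\R^n),BV(\R^n))_{[\alpha]}$ cannot be recovered from its sections along straight lines. Finally, we determine the best constant and all extremals in the embedding of the real interpolation space $W^{\alpha,1}(\R^n)$ into $BV^\alpha(\R^n)$.
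\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Fractional operators and related spaces}

Let $\alpha\in(0,1)$. The \emph{fractional gradient} is the operator
\begin{equation}\label{eq:nabla}
\nabla^\alpha f(x):=\mu_{n,\alpha}\int_{\R^n}\frac{z\,(f(x+z)-f(x))}{|z|^{n+\alpha+1}}\,dz,
\qquad
\mu_{n,\alpha}:=2^\alpha\pi^{-\frac n2}\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)}.
\end{equation}
Its Fourier symbol is $i\xi|\xi|^{\alpha-1}$, and its formal adjoint is denoted by $-\dv^\alpha$. Following Comi and Stefani~\cite{CS19}, a function $f\in L^1(\R^n)$ belongs to $BV^\alpha(\R^n)$ if its \emph{fractional variation}
\begin{equation*}
|D^\alpha f|(\R^n):=\sup\left\{\Big|\int_{\R^n}f\,\dv^\alpha\phi\,dx\Big|:\phi\in C^\infty_c,\ \|\phi\|_{L^\infty}\le1\right\}
\end{equation*}
is finite. In this case $D^\alpha f$ is a finite measure, and $f\in S^{\alpha,1}(\R^n)$ means that this measure is absolutely continuous. Both spaces contain the space $W^{\alpha,1}(\R^n)$ of integrable functions with
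\begin{equation*}
[f]_{W^{\alpha,1}}:=\int_{\R^n}\int_{\R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dx\,dy<+\infty.
\end{equation*}
The \emph{fractional perimeter} of a set $E$ is $P_\alpha(E):=[\chi_E]_{W^{\alpha,1}}$.

Bru\`e, Calzi, Comi and Stefani~\cite{BCCS} identified the endpoint $\alpha=0$ of this scale with the real Hardy space $H^1(\R^n)$, and proved that
\begin{equation}\label{eq:BCCS}
|D^\alpha f|(\R^n)\le C\,\|f\|_{H^1}^{1-\alpha}\,|Df|(\R^n)^{\alpha}.
\end{equation}
They also showed that, for $1<p<+\infty$, the space $S^{\alpha,p}(\R^n)$ associated with $\nabla^\alpha$ is a Bessel potential space, and hence a complex interpolation space.

\subsection{Complex interpolation and fractional variation}

We consider the complex interpolation spaces
\begin{equation*}
X^\alpha(\R^n):=(L^1(\R^n),BV(\R^n))_{[\alpha]},
\qquad
Y^\alpha(\R^n):=(H^1(\R^n),BV(\R^n))_{[\alpha]}\subset X^\alpha(\R^n).
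\end{equation*}
In~\cite[Section~1.4]{BCCS} it is asked whether $Y^\alpha$ and $BV^\alpha$ are related in any way, and whether inequalities such as~\eqref{eq:BCCS} come from complex interpolation. For~\eqref{eq:BCCS}, this would follow from the inclusion $Y^\alpha\subset BV^\alpha$. See~\cite[Section~1.1]{SS15} for a related discussion, and~\cite{Cu24} for other endpoint Sobolev couples.

Garc\'ia-S\'aez~\cite{GS26} recently observed that all functions in $Y^\alpha$ have zero mean, so that $BV^\alpha\not\subset Y^\alpha$. This argument does not apply to $H^1\cap BV^\alpha$, nor to the opposite inclusion. Our first result settles both cases.

\begin{theorem}[$BV^\alpha$ and interpolation spaces]\label{res:main}
Let $n\ge1$ and $\alpha\in(0,1)$.
\begin{enumerate}[(i)]
\item There exist disjoint bounded open sets $E^+,E^-\subset\R^n$ such that
\begin{equation*}
\chi_{E^+}-\chi_{E^-}\in Y^\alpha\setminus BV^\alpha
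\qquad\text{and}\qquad
\chi_{E^+}\in X^\alpha\setminus BV^\alpha.
\end{equation*}
In particular, $P_\alpha(E^+)=+\infty$.
\item $H^1\cap S^{\alpha,1}\not\subset X^\alpha$.
\item No interpolation space $Z$ of the couple $(H^1,BV)$, or of the couple $(L^1,BV)$, satisfies $H^1\cap S^{\alpha,1}\subset Z\subset BV^\alpha$.
\end{enumerate}
\end{theorem}

The phenomenon in~(i) also occurs for ordinary derivatives. In~\cite[Appendix~C]{BA26} it is proved that $(L^1(\R),W^{2,1}(\R))_{[1/2]}$ embeds into $C_0(\R)$, while the corresponding estimate for the first derivative is left undecided. That estimate is false.

\begin{theorem}[The case of integer order]\label{res:integer}
The space $(L^1(\R),W^{2,1}(\R))_{[1/2]}$ is not contained in $BV(\R)$.
\end{theorem}

\subsection{Asymptotic behavior of the fractional variation}

Although $Y^\alpha\not\subset BV^\alpha$, we have $Y^\alpha\subset B^\alpha_{1,\infty}\subset BV^\beta$ for all $\beta<\alpha$. This general fact bounds $|D^\beta f|(\R^n)$ by a multiple of $(\alpha-\beta)^{-1}$. Our main result identifies the correct power, which is the same in every dimension.

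\begin{theorem}[The critical exponent $\alpha/2$]\label{res:rate}
Let $n\ge1$, $\alpha\in(0,1)$ and $\gamma>\alpha/2$. There exists $C=C(n,\alpha,\gamma)>0$ such that, for all $\beta\in[\alpha/2,\alpha)$,
\begin{align}
|D^\beta f|(\R^n)&\le\frac{C}{(\alpha-\beta)^{\gamma}}\,\|f\|_{Y^\alpha}
&&\text{for all }f\in Y^\alpha(\R^n),\label{eq:rate_f}\\
P_\beta(E)&\le\frac{C}{(\alpha-\beta)^{\gamma}}\,\|\chi_E\|_{X^\alpha}
&&\text{whenever }\chi_E\in X^\alpha(\R^n).\label{eq:rate_E}
\end{align}
Both statements are false for every $\gamma<\alpha/2$.
\end{theorem}

\subsection{One-dimensional sections}

The spaces $BV$ and $W^{\alpha,1}$ are characterized by their sections along lines. By a theorem of Strichartz~\cite{Str67}, so are the Bessel potential spaces with $1<p<+\infty$. One may thus hope to reduce the study of $X^\alpha(\R^n)$ to the case $n=1$. For $f\in C^\infty_c(\R^n)$ and $e\in\Sph$, we set
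\begin{equation*}
\|f\|_{\alpha,e}:=\int_{e^\perp}\|t\mapsto f(y+te)\|_{X^\alpha(\R)}\,dy.
\end{equation*}
It is easy to see that $\|f\|_{\alpha,e}\le C\|f\|_{X^\alpha}$, see Remark~\ref{rem:easy}. The converse fails even if all directions are used at once.

\begin{theorem}[Failure of the Fubini property]\label{res:slicing}
Let $n\ge2$ and $\alpha\in(0,1)$. There exists $(f_k)_{k\in\N}\subset C^\infty_c(\R^n)$ such that
\begin{equation*}
\sup_{k\in\N}\ \sup_{e\in\Sph}\|f_k\|_{\alpha,e}\le1
\qquad\text{and}\qquad
\lim_{k\to+\infty}\|f_k\|_{X^\alpha(\R^n)}=+\infty.
\end{equation*}
\end{theorem}

\subsection{Real interpolation}

The real interpolation space $(L^1,BV)_{\alpha,1}=W^{\alpha,1}$ does embed into $BV^\alpha$, with constant at most $\mu_{n,\alpha}$ by~\cite[Theorem~3.18]{CS19}. We complete the picture with the sharp form of this embedding. Here $\omega_k$ is the volume of the unit ball of $\R^k$, with $\omega_0=1$.

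\begin{theorem}[Sharp embedding of $W^{\alpha,1}$ into $BV^\alpha$]\label{res:sharp}
Let $n\ge1$ and $\alpha\in(0,1)$. Every real-valued $f\in W^{\alpha,1}(\R^n)$ satisfies
\begin{equation}\label{eq:sharp}
|D^\alpha f|(\R^n)\le\frac{2^{\alpha-1}\mu_{1,\alpha}}{\omega_{n-1}}\,[f]_{W^{\alpha,1}}.
\end{equation}
Equality holds if and only if $f$ or $-f$ is a translate of a radially non-increasing function.
\end{theorem}

For $n\ge2$, balls maximize $P_\alpha$ among the sets of finite measure with given classical perimeter $P$, see~\cite{FLZ26,FIL26}. Since balls give equality in~\eqref{eq:sharp}, and no other set of positive measure does, we obtain the same property for the fractional variation.

\begin{corollary}[Balls maximize the fractional variation]
Let $n\ge2$ and $\alpha\in(0,1)$. If $|E|<+\infty$ and $B$ is a ball with $P(B)=P(E)$, then $|D^\alpha\chi_E|(\R^n)\le|D^\alpha\chi_B|(\R^n)$. Equality holds only if $E$ is a ball, up to a null set.
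\end{corollary}

\subsection{Methods and open problems}

The exponent $\alpha/2$ reflects the fact that $N$ different scales can add up to only $\sqrt N$ on the $BV$ side of the couple. Our examples achieve this by placing the derivatives of oscillations of $N$ different sizes on one Cantor set. The passage from square functions to the complex method, in Lemma~\ref{res:square}, is in the spirit of~\cite{Cw78,KKW06}.

Conversely, Proposition~\ref{res:besov} shows that no larger gain is possible. It plays the role of the classical Paley inequality. Its proof combines the subharmonicity of $\log|\cdot|$ with the orthogonality of martingale differences. The singular function used for Theorem~\ref{res:main}(ii) and~(iii) is the one responsible for the failure of the one-dimensional fractional Sobolev inequality, see~\cite{SSVS17,CS19}. The equality cases in Theorem~\ref{res:sharp} rest on a polarization argument, compare~\cite{BS00}.

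Two questions remain open. We do not decide the endpoint $\gamma=\alpha/2$ in Theorem~\ref{res:rate}. We also do not obtain an intrinsic description of $X^\alpha$ or $Y^\alpha$. By Theorem~\ref{res:slicing}, for $X^\alpha$ and $n\ge2$ such a description cannot rest on the norms of the straight sections alone.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and recalls the facts we need. Section~\ref{sec:estimates} contains the two estimates for the complex method. In Section~\ref{sec:cantor} we construct the examples and prove Theorems~\ref{res:main} and~\ref{res:integer}. Theorems~\ref{res:rate}, \ref{res:slicing} and~\ref{res:sharp} are proved in Sections~\ref{sec:rate}, \ref{sec:slicing} and~\ref{sec:real}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

The constants $c,C>0$ may depend on $n$, $\alpha$, $\gamma$ and on an auxiliary exponent $\sigma$. They never depend on $\beta$ or on the parameters of our constructions. Function spaces are complexified when they are interpolated. We let $\|f\|_{BV}=\|f\|_{L^1}+|Df|(\R^n)$ and $\Delta_hf:=f(\cdot+h)-f$, and we let $(\rho_\eps)_{\eps>0}$ be standard mollifiers.

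We write $x=(x',x_n)$ and $Q:=(0,1)^{n-1}$. For $u\in L^1(\R)$ and $f\in L^1(\R^n)$, we set
\begin{equation*}
\widetilde u(x):=\chi_Q(x')\,u(x_n),
\qquad
\Pi f(y):=\int_{\R^{n-1}}f(x',y)\,dx'.
\end{equation*}
Both maps are the identity if $n=1$. Both are bounded on $L^1$ and on $BV$, and $\Pi\widetilde u=u$.

If $u\in L^2(\R)$ is supported in an interval $J$ with $|J|\le1$, then
\begin{equation}\label{eq:atom}
\|\widetilde u\|_{A}\le C\,|J|^{1/2}\|u\|_{L^2(\R)}
\end{equation}
for $A=L^1(\R^n)$, and also for $A=H^1(\R^n)$ provided that $\int u=0$. For the latter claim, split $Q$ into equal cubes of side between $|J|/2$ and $|J|$. The corresponding pieces of $\widetilde u$ are multiples of $L^2$-atoms, see~\cite[Chapter~III]{S93}.

\subsection{Overview of the fractional variation}

Let $\beta\in(0,1)$. By~\cite[Theorem~3.2]{CS19}, a function $f\in L^1(\R^n)$ belongs to $BV^\beta$ if and only if there is a finite measure $D^\beta f$ with
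\begin{equation*}
\int f\,\dv^\beta\phi\,dx=-\int\phi\cdot dD^\beta f
\end{equation*}
for all test fields $\phi$. Equivalently, $i\xi|\xi|^{\beta-1}\widehat f(\xi)$ is the Fourier transform of a finite measure. Restricting this identity to the $\xi_n$-axis, we get
\begin{equation}\label{eq:marginal}
|D^\beta\Pi f|(\R)\le|D^\beta f|(\R^n).
\end{equation}

\begin{lemma}[The variation where the function is constant]\label{res:gap}
Let $g\in BV^\beta(\R)$ be equal to a constant $a$ on a bounded open interval $J$. Then, on $J$, the measure $D^\beta g$ has the smooth density
\begin{equation}\label{eq:density}
V(y)=\mu_{1,\beta}\int_{\R\setminus J}\frac{\sgn(z-y)\,(g(z)-a)}{|z-y|^{1+\beta}}\,dz.
\end{equation}
Assume in addition that $g\le a=1$ on $\R$, and that $g\le0$ on an interval of length $|J|$ at distance at most $|J|$ from $J$. Then, for $\beta\in(0,\alpha]$,
\begin{equation}\label{eq:gap}
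|D^\beta g|(J)\ge c\,|J|^{1-\beta}.
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\in C^\infty_c(J)$, then $\dv^\beta\phi$ is integrable and has zero mean. Hence $\int g\,\dv^\beta\phi=\int_{\R\setminus J}(g-a)\dv^\beta\phi$, and~\eqref{eq:density} follows from Fubini's Theorem. Under the additional assumptions,
\begin{equation*}
V'(y)=(1+\beta)\,\mu_{1,\beta}\int_{\R\setminus J}\frac{g(z)-1}{|z-y|^{2+\beta}}\,dz\le-c\,|J|^{-1-\beta}
\qquad\text{for all }y\in J.
\end{equation*}
Thus $V(y)-V(y+|J|/2)\ge c|J|^{-\beta}$ on the left half of $J$. Integrating in $y$ gives~\eqref{eq:gap}.
\end{proof}

\subsection{The complex method}

Given a Banach couple $(A_0,A_1)$, we let $\mathcal F(A_0,A_1)$ be the Calder\'on space of analytic functions on the strip $0\le\operatorname{Re}z\le1$, see~\cite[Section~4.1]{BL76}. Thus $\|f\|_{[\sigma]}$ is the infimum of $\|F\|_{\mathcal F}$ over all $F$ with $F(\sigma)=f$. We recall that
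\begin{equation}\label{eq:basic}
\|f\|_{[\sigma]}\le\|f\|_{A_0}^{1-\sigma}\|f\|_{A_1}^{\sigma},
\qquad
\|F(\sigma+i\tau)\|_{[\sigma]}\le\|F\|_{\mathcal F}\quad\text{for all }\tau\in\R.
\end{equation}
By~\cite[Lemma~4.3.2]{BL76}, for each $\sigma\in(0,1)$ there are probability measures $\pp_0,\pp_1$ on $\R$, with densities bounded by $Ce^{-\pi|\tau|}$, such that
\begin{equation}\label{eq:calderon}
\log\|F(\sigma)\|_{[\sigma]}\le(1-\sigma)\int\log\|F(i\tau)\|_{A_0}\,d\pp_0+\sigma\int\log\|F(1+i\tau)\|_{A_1}\,d\pp_1
\end{equation}
for every couple and every $F\in\mathcal F(A_0,A_1)$. This includes the scalar case $A_0=A_1=\mathbb C$.

\section{Two estimates for the complex method}\label{sec:estimates}

\subsection{An upper bound via square functions}

If $w\ge0$ satisfies $\int_\R w=1$ and $|g_j|\le w$ for $0\le j<N$, then Parseval's identity, applied at each point, gives
\begin{equation}\label{eq:parseval}
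\frac1{2\pi}\int_0^{2\pi}\Big\|\sum_{j=0}^{N-1}e^{ij\tau}g_j\Big\|_{L^1(\R)}d\tau\le\sqrt N.
\end{equation}
The next lemma transfers this gain to the interpolation space.

\begin{lemma}[Square function estimate]\label{res:square}
Let $L\ge3$, $a,b>0$ and $v_0,\dots,v_{N-1}\in A_0\cap A_1$. If
\begin{equation*}
\|v_j\|_{A_0}\le aL^{-j}\quad\text{for all }j
\qquad\text{and}\qquad
\frac1{2\pi}\int_0^{2\pi}\Big\|\sum_{j}e^{ij\tau}v_j\Big\|_{A_1}d\tau\le b\sqrt N,
\end{equation*}
then
\begin{equation*}
\Big\|\sum_jL^{(1-\alpha)j}v_j\Big\|_{[\alpha]}\le C\,a^{1-\alpha}b^\alpha N^{1-\alpha/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $F(z):=e^{(z-\alpha)^2}\sum_jL^{(1-z)j}v_j$. Then $\|F(i\tau)\|_{A_0}\le CaN$. The function $\tau\mapsto\|\sum_jL^{-ij\tau}v_j\|_{A_1}$ has period $2\pi/\log L\le2\pi$ and mean at most $b\sqrt N$. Its integral over any unit interval is thus at most $Cb\sqrt N$, and so $\int\|F(1+i\tau)\|_{A_1}d\pp_1\le Cb\sqrt N$. We conclude by~\eqref{eq:calderon} and Jensen's inequality.
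\end{proof}

\subsection{A lower bound via martingales}

\begin{proposition}[Summability of the dyadic differences]\label{res:besov}
Let $\sigma\in(0,1)$, $g\in X^\sigma(\R^n)$ and $e\in\Sph$. The numbers $m_j:=2^{j\sigma}\|\Delta_{2^{-j}e}\,g\|_{L^1}$ satisfy
\begin{equation}\label{eq:besov}
\|(m_j)_{j\ge0}\|_{\ell^{2/\sigma}}\le C\|g\|_{X^\sigma}.
\end{equation}
Consequently, for all $\delta\in(0,1)$,
\begin{equation}\label{eq:besov_delta}
\sum_{j\ge0}2^{j(\sigma-\delta)}\|\Delta_{2^{-j}e}\,g\|_{L^1}\le C\,\delta^{-(1-\sigma/2)}\|g\|_{X^\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Inequality~\eqref{eq:besov_delta} follows from~\eqref{eq:besov} by H\"older's inequality. To prove~\eqref{eq:besov}, we may assume that $e=e_n$ and that $g=F(\sigma)$ with $F\in\mathcal F(L^1,BV)$ and $\|F\|_{\mathcal F}\le1$. Replacing $F$ by $F*\rho_\eps$ and letting $\eps\to0^+$ at the end, we may also assume that $F$ is analytic, and continuous up to the boundary, with values in $W^{k,1}(\R^n)$ for every $k$. We split the argument into three steps.

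\smallskip

\textit{Step~1: two bounded martingales}.
Fix $x'\in\R^{n-1}$ and $s\in[0,1)$. For $j\ge0$, let $\mathscr D_j$ be the family of dyadic intervals of length $2^{-j}$, translated by $s$. Let $\hat I$ denote the parent of $I$. Choose a positive continuous function $\kappa$ on $\R^n$ with integral $1$. For $I=[y_1,y_2)\in\mathscr D_j$, we define
\begin{align*}
a_I(z)&:=F(z)(x',y_2)-F(z)(x',y_1),
&\lambda_I(\tau)&:=\int_I|\partial_nF(1+i\tau)(x',y)|\,dy,\\
\bar\lambda_I&:=\int\lambda_I\,d\pp_1+\int_I\kappa(x',y)\,dy,
&\Lambda_I(\tau)&:=\lambda_I(\tau)+\bar\lambda_I.
\end{align*}
All four quantities are additive in $I$. For any quantity $b_I$, we abbreviate
\begin{equation*}
\mathbf S_j[b_I]:=\int_{\R^{n-1}}\int_0^1\sum_{I\in\mathscr D_j}b_I\,ds\,dx'.
\end{equation*}
Then
\begin{equation}\label{eq:totals}
\mathbf S_j\big[|a_I(z)|\big]=2^j\|\Delta_{2^{-j}e_n}F(z)\|_{L^1},
\qquad
\mathbf S_j\Big[\int\Lambda_I\,d\pp_1\Big]\le3.
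\end{equation}
Now set
\begin{equation*}
p_I(\tau):=\frac{a_I(1+i\tau)}{\Lambda_I(\tau)},
\qquad
q_I(\tau):=\frac{\bar\lambda_I}{\Lambda_I(\tau)},
\end{equation*}
so that $|p_I|\le1$ and $0<q_I\le1$. By additivity, the values of $p$ and $q$ on an interval are the averages of their values on its two children, with weights $\Lambda_I$. Therefore the numbers
\begin{equation*}
\mathcal E_j:=\mathbf S_j\Big[\int\Lambda_I\,(|p_I|^2+q_I^2)\,d\pp_1\Big]\le6
\end{equation*}
satisfy, for $j\ge1$,
\begin{equation}\label{eq:orth}
\mathbf S_j\Big[\int\Lambda_I\,\big(|p_I-p_{\hat I}|^2+|q_I-q_{\hat I}|^2\big)\,d\pp_1\Big]=\mathcal E_j-\mathcal E_{j-1}.
\end{equation}

\smallskip

\textit{Step~2: geometric means}.
For $j\ge1$ and $I\in\mathscr D_j$, consider the scalar analytic function
\begin{equation*}
d_I(z):=a_I(z)-\frac{\bar\lambda_I}{\bar\lambda_{\hat I}}\,a_{\hat I}(z).
\end{equation*}
On the line $\operatorname{Re}z=1$ we have
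\begin{equation*}
|d_I(1+i\tau)|=\bar\lambda_I\left|\frac{p_I}{q_I}-\frac{p_{\hat I}}{q_{\hat I}}\right|
\le\frac{\Lambda_I\,\big(|p_I-p_{\hat I}|+|q_I-q_{\hat I}|\big)}{q_I\,q_{\hat I}}.
\end{equation*}
The denominator may be small, but its geometric mean is not. Indeed, by Jensen's inequality, $\int\log(1/q_I)\,d\pp_1\le\log\int(\Lambda_I/\bar\lambda_I)\,d\pp_1\le\log2$, and likewise for $\hat I$. Applying Jensen's inequality to the numerator as well, we find
\begin{equation*}
B_I:=\exp\int\log|d_I(1+i\tau)|\,d\pp_1\le4\int\Lambda_I\,\big(|p_I-p_{\hat I}|+|q_I-q_{\hat I}|\big)\,d\pp_1.
\end{equation*}
Let $\eps_j:=\mathbf S_j[B_I]$. By~\eqref{eq:totals}, \eqref{eq:orth} and the Cauchy--Schwarz inequality, $\eps_j^2\le C(\mathcal E_j-\mathcal E_{j-1})$. Hence
\begin{equation}\label{eq:eps}
\sum_{j\ge1}\eps_j^2\le C.
\end{equation}

\smallskip

\textit{Step~3: conclusion}.
Let $A_I:=\int|d_I(i\tau)|\,d\pp_0$. The coefficients $\bar\lambda_I/\bar\lambda_{\hat I}$ of two siblings add up to $1$. Thus~\eqref{eq:totals} and $\|F(i\tau)\|_{L^1}\le1$ give $\mathbf S_j[A_I]\le3\cdot2^j$. By the scalar case of~\eqref{eq:calderon}, we have $|d_I(\sigma)|\le A_I^{1-\sigma}B_I^\sigma$. H\"older's inequality then yields
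\begin{equation*}
\mathbf S_j\big[|a_I(\sigma)|\big]\le\mathbf S_{j-1}\big[|a_I(\sigma)|\big]+(3\cdot2^j)^{1-\sigma}\eps_j^\sigma.
\end{equation*}
By~\eqref{eq:totals}, the left-hand side equals $2^{j(1-\sigma)}m_j$. Therefore
\begin{equation*}
m_j\le2^{-(1-\sigma)}m_{j-1}+3\eps_j^\sigma\quad\text{for }j\ge1,
\qquad m_0\le2.
\end{equation*}
Iterating this inequality and using~\eqref{eq:eps}, we obtain~\eqref{eq:besov}.
\end{proof}

\section{Oscillations carried by a Cantor set}\label{sec:cantor}

\subsection{The construction}\label{subsec:construction}

Let $N\ge1$ and $M\ge2$ be integers, let $L\ge2M$, and let $I_0\subset[0,1]$ be a closed interval of length $r$. We set $\ell_j:=rL^{-j}$ and $\mathscr I_0:=\{I_0\}$. Given $\mathscr I_j$, we divide each $I\in\mathscr I_j$ into $M$ equal \emph{cells}. At the center of each cell we place a closed interval of length $\ell_{j+1}$, called a \emph{child} of $I$. The children form $\mathscr I_{j+1}$.

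Let $C_j$ be the union of the $M^j$ intervals of $\mathscr I_j$, and let
\begin{equation*}
w:=\frac{\chi_{C_N}}{|C_N|}.
\end{equation*}
For $j\le N$ and $I\in\mathscr I_j$, we have $\int_Iw=M^{-j}$, and $w|_I$ is symmetric about the center of $I$.

Suppose now that $M$ is a multiple of $3$. For $j<N$, we group the cells of each $I\in\mathscr I_j$ into \emph{blocks} of three consecutive cells. There are $M^{j+1}/3$ blocks of generation~$j$, each of length $3d_j$, where $d_j:=\ell_j/M$. A block contains three children $K_1<K_2<K_3$. Let $J^+$ be the open interval between $K_1$ and $K_2$, and $J^-$ the one between $K_2$ and $K_3$. Then
\begin{equation}\label{eq:gaps}
d_j/2\le|J^+|=|J^-|\le d_j,
\qquad
\operatorname{dist}(J^+,J^-)=\ell_{j+1}\le|J^+|.
\end{equation}
The intervals $J^\pm$ of all blocks and all generations are pairwise disjoint.

Let $u_j$ be the Lipschitz function that vanishes outside the blocks of generation $j$ and satisfies, on each of them,
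\begin{equation}\label{eq:u}
u_j'=M^{j+1}\,w\,(\chi_{K_1}-2\chi_{K_2}+\chi_{K_3}).
\end{equation}
Then $|u_j|\le1$ and $u_j=\pm1$ on $J^\pm$. Moreover, $u_j$ is odd about the center of each block. The point of the construction is that the functions
\begin{equation}\label{eq:v}
v_j:=\frac{u_j}{2M^{j+1}}
\qquad\text{satisfy}\qquad
|v_j'|\le w,
\end{equation}
with the same $w$ for all $j$.

\begin{proposition}[Sets with small interpolation norm]\label{res:sets}
Let $N$ be sufficiently large. In every interval of length $1/N$ contained in $[0,1]$, the construction can be carried out so that the following holds. If $G^\pm$ is the union of all the intervals $J^\pm$, then
\begin{equation}\label{eq:small}
\|\widetilde\chi_{G^+}-\widetilde\chi_{G^-}\|_{Y^\alpha}+\|\widetilde\chi_{G^+}\|_{X^\alpha}\le CN^{-\alpha/2},
\end{equation}
while
\begin{equation}\label{eq:large}
\sum_{J^+}|J^+|^{1-\alpha}\ge\frac16
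\qquad\text{and}\qquad
\min_{J^+}|J^+|\ge N^{-CN}.
\end{equation}
\end{proposition}

\begin{proof}
We choose $M:=3N$ and $L:=M^{1/(1-\alpha)}$, so that $L\ge2M$ for large $N$. We define $r$ by $NM^\alpha r^{1-\alpha}=1$, so that $r\le1/N$. With these choices,
\begin{equation}\label{eq:weight}
M^{j+1}d_j^{1-\alpha}=M^\alpha r^{1-\alpha}=\frac1N\qquad\text{for all }j.
\end{equation}
Together with~\eqref{eq:gaps}, this gives~\eqref{eq:large}. We prove~\eqref{eq:small} in three steps.

\smallskip

\textit{Step~1: the main term}.
Applying~\eqref{eq:atom} on each block, we get $\|\widetilde v_j\|_{H^1}\le Cd_j=C(r/M)L^{-j}$. Every linear combination $v$ of the $v_j$ is supported in $[0,1]$, and thus $\|\widetilde v\|_{BV}\le C\|v'\|_{L^1}$. By~\eqref{eq:v} and~\eqref{eq:parseval}, Lemma~\ref{res:square} applies with $a=Cr/M$ and $b=C$. Since $u_j=2ML^{(1-\alpha)j}v_j$, we obtain
\begin{equation*}
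\Big\|\sum_j\widetilde u_j\Big\|_{Y^\alpha}\le CM\,(r/M)^{1-\alpha}N^{1-\alpha/2}=CN^{-\alpha/2}.
\end{equation*}

\smallskip

\textit{Step~2: the remainder}.
Let $h_j$ be equal to $\pm1$ on the intervals $J^\pm$ of generation $j$ and to $0$ elsewhere, so that $\sum_jh_j=\chi_{G^+}-\chi_{G^-}$. On each block of generation $j$, the function $h_j-u_j$ is odd about the center, bounded by $1$, and supported in the three children. By~\eqref{eq:atom},
\begin{equation*}
\|\widetilde h_j-\widetilde u_j\|_{H^1}\le CM^{j+1}(d_j\ell_{j+1})^{1/2}=CM^{j+1}d_j\,(M/L)^{1/2}.
\end{equation*}
Also $\|\widetilde h_j-\widetilde u_j\|_{BV}\le CM^{j+1}$. By~\eqref{eq:basic} and~\eqref{eq:weight},
\begin{equation*}
\|\widetilde h_j-\widetilde u_j\|_{Y^\alpha}\le\frac CN\,(M/L)^{\frac{1-\alpha}2}=\frac CN\,M^{-\alpha/2}.
\end{equation*}
Summing over $j<N$, we get the bound for the first term in~\eqref{eq:small}.

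\smallskip

\textit{Step~3: the set $G^+$}.
Replace $\chi_{K_1}-2\chi_{K_2}+\chi_{K_3}$ by $\chi_{K_1}-\chi_{K_2}$ in~\eqref{eq:u}, and replace $h_j$ by its positive part. Steps~1 and~2 remain valid with $L^1$ in place of $H^1$, because no cancellation is then needed in~\eqref{eq:atom}.
\end{proof}

\subsection{Proof of Theorem~\ref{res:main}}

The three statements are treated in order.

\smallskip

\textit{Proof of~(i)}.
For all large $k$, apply Proposition~\ref{res:sets} with $N=2^k$ in the interval $[2^{-k},2^{1-k}]$. Call the resulting sets $G_k^\pm$, and let $G^\pm:=\bigcup_kG^\pm_k$ and $E^\pm:=Q\times G^\pm$. The bounds~\eqref{eq:small} are summable in $k$, so $\chi_{E^+}-\chi_{E^-}\in Y^\alpha$ and $\chi_{E^+}\in X^\alpha$.

If one of these two functions were in $BV^\alpha(\R^n)$, then by~\eqref{eq:marginal} the corresponding function $g=\chi_{G^+}-\chi_{G^-}$ or $g=\chi_{G^+}$ would be in $BV^\alpha(\R)$. By~\eqref{eq:gaps}, inequality~\eqref{eq:gap} applies to every $J^+$. Then~\eqref{eq:large} gives $|D^\alpha g|(G_k^+)\ge c$ for infinitely many $k$, which is impossible.

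\smallskip

\textit{Proof of~(ii)}.
Let $f:=(-\Delta)^{\frac{1-\alpha}2}\chi_{(0,1)^n}$. Since $\chi_{(0,1)^n}\in W^{1-\alpha,1}$, we have $f\in H^1$ by~\cite[Proposition~3.4(ii)]{BCCS}. Taking Fourier transforms, we see that $D^\alpha f=D\chi_{(0,1)^n}$ and that $\Pi f=(-\Delta)^{\frac{1-\alpha}2}\chi_{(0,1)}$. Explicitly,
\begin{equation}\label{eq:singular}
\Pi f(y)=c_\alpha\big(\sgn(y)|y|^{\alpha-1}-\sgn(y-1)|y-1|^{\alpha-1}\big),
\qquad c_\alpha>0.
\end{equation}
The functions $f*\rho_\eps$ are bounded in $H^1\cap S^{\alpha,1}$ and converge to $f$ in $L^1$.

Suppose that $H^1\cap S^{\alpha,1}\subset X^\alpha$. By the Closed Graph Theorem, $f*\rho_\eps$ is then bounded in $X^\alpha$. Since $BV(\R)\subset L^\infty(\R)$, the operator $\Pi$ maps $X^\alpha$ continuously into $(L^1(\R),L^\infty(\R))_{[\alpha]}=L^{1/(1-\alpha)}(\R)$. Fatou's Lemma gives $\Pi f\in L^{1/(1-\alpha)}(\R)$, contradicting~\eqref{eq:singular}.

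\smallskip

\textit{Proof of~(iii)}.
Consider the operator
\begin{equation*}
Tu(x):=\chi_{\{x_n>0\}}\big(u(x',x_n)-2u(x',2x_n)\big).
\end{equation*}
It is bounded on $L^1$, and on $BV$ by the trace inequality. It is also bounded on $H^1$. Indeed, let $a$ be a bounded atom supported in a cube. If the cube does not meet $\{x_n=0\}$, then $Ta$ is either zero or a sum of two bounded multiples of atoms. Otherwise $Ta$ is supported in a cube of the same size, $\|Ta\|_{L^\infty}\le3\|a\|_{L^\infty}$, and $\int Ta=0$.

If a space $Z$ as in the statement existed, then $T$ would map $H^1\cap S^{\alpha,1}$ into $BV^\alpha$, continuously by the Closed Graph Theorem. Apply this to the functions $f*\rho_\eps$ above. By lower semicontinuity of the fractional variation, $Tf\in BV^\alpha(\R^n)$, and so $g:=\Pi Tf\in BV^\alpha(\R)$.

By~\eqref{eq:singular}, $g$ vanishes on $(-\infty,0)$, and $g(z)=c_\alpha(1-2^\alpha)z^{\alpha-1}+O(1)$ on $(0,1/4)$. Formula~\eqref{eq:density} on $J=(-1,0)$ now gives
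\begin{equation*}
V(y)=\mu_{1,\alpha}\int_0^{+\infty}\frac{g(z)}{(z+|y|)^{1+\alpha}}\,dz
=\frac{\mu_{1,\alpha}\,c_\alpha(1-2^\alpha)}{\alpha\,|y|}+O(|y|^{-\alpha})
\qquad\text{as }y\to0^-.
\end{equation*}
This function is not integrable, a contradiction.\qed

\subsection{Proof of Theorem~\ref{res:integer}}

We use the construction with $M=3$, $L=24$ and $r=1$. Let $V_j(y):=\int_0^yv_j$. Since $v_j$ is odd on each block, $V_j$ vanishes outside $C_j$, and $\|V_j\|_{L^1}\le\ell_j\|v_j\|_{L^1}\le L^{-2j}$. Moreover $|V_j''|\le w$. By~\eqref{eq:parseval} and Lemma~\ref{res:square}, applied with $L^2$ in place of $L$ and with $\alpha=1/2$, the function $f:=\sum_{j<N}L^jV_j$ satisfies
\begin{equation*}
\|f\|_{(L^1,W^{2,1})_{[1/2]}}\le CN^{3/4}.
\end{equation*}
On the other hand, $f'=\frac16\sum_j8^ju_j$. On an interval $J^+$ of generation $j$ we have $u_j=1$, $u_i=0$ for $i>j$, and $|u_i|\le1$ for $i<j$. Hence $f'\ge8^j/7$ there. These intervals have total length $\frac7{24}8^{-j}$, so $\|f'\|_{L^1}\ge N/24$. Since $N$ is arbitrary, the conclusion follows from the Closed Graph Theorem.\qed

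\section{Asymptotic behavior of the \texorpdfstring{$\beta$}{beta}-variation as \texorpdfstring{$\beta\to\alpha^-$}{beta tends to alpha}}\label{sec:rate}

In this section we prove Theorem~\ref{res:rate}. Given $\gamma>\alpha/2$, we fix $\sigma\in(\alpha,1)$ so close to $1$ that
\begin{equation*}
\gamma_0:=\frac\alpha\sigma\Big(1-\frac\sigma2\Big)<\gamma.
\end{equation*}
For $\beta\in[\alpha/2,\alpha)$, we define $\delta$ by $\sigma\beta/\alpha=\sigma-\delta$. Then $\alpha-\beta\le\delta\le\sigma/2$. Both upper bounds follow from the Three Lines Theorem on the strip $0\le\operatorname{Re}z\le\sigma$, with Proposition~\ref{res:besov} on its right edge.

\subsection{Proof of~\eqref{eq:rate_f}}

Let $f=F(\alpha)$ with $F\in\mathcal F(H^1,BV)$ and $\|F\|_{\mathcal F}\le1$. Let $\phi$ be a test field with $\|\phi\|_{L^\infty}\le1$. For $0\le\operatorname{Re}\zeta\le1$, let $\dv^\zeta\phi$ be the function with Fourier transform $i|\xi|^{\zeta-1}\xi\cdot\widehat\phi(\xi)$. As a function of $\zeta$ with values in $L^\infty$, it is bounded, continuous and analytic. Thus
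\begin{equation*}
\Phi(z):=e^{(z-\alpha)^2}\int_{\R^n}F(z)\,\dv^{z\beta/\alpha}\phi\,dx
\end{equation*}
is bounded, continuous and analytic on the strip, and $\Phi(\alpha)=\int f\,\dv^\beta\phi$.

By the Mihlin--H\"ormander Multiplier Theorem, see~\cite[Chapter~III, Theorem~7.30]{GR85}, the multiplier $\xi|\xi|^{it-1}$ maps $H^1$ into $L^1$, with norm growing at most polynomially in $t$. Hence $|\Phi(i\tau)|\le C$.

On the right edge, set $g:=F(\sigma+i\tau)$, so that $\|g\|_{X^\sigma}\le1$ by~\eqref{eq:basic}. Let $g=\sum_{j\in\mathbb Z}g_j$ be a smooth Littlewood--Paley decomposition, with $\widehat g_j$ supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. By scaling, for $\zeta=\sigma-\delta+it$,
\begin{equation*}
\Big|\int g_j\,\dv^\zeta\phi\,dx\Big|\le C(1+|t|)^{n+1}\,2^{j(\sigma-\delta)}\|g_j\|_{L^1}.
\end{equation*}
For $j<0$ we use $\|g_j\|_{L^1}\le C\|g\|_{L^1}$ and $\sigma-\delta\ge\sigma/2$. For $j\ge0$ we use
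\begin{equation*}
\|g_j\|_{L^1}\le C\sum_{k=1}^n\|\Delta_{2^{-j}e_k}\,g\|_{L^1},
\end{equation*}
which holds because the functions $e^{i\xi_k}-1$, $k=1,\dots,n$, have no common zero in $\{1/2\le|\xi|\le2\}$. By~\eqref{eq:besov_delta}, we get $|\Phi(\sigma+i\tau)|\le C\delta^{-(1-\sigma/2)}$. Therefore
\begin{equation*}
|\Phi(\alpha)|\le C\delta^{-\gamma_0}\le C(\alpha-\beta)^{-\gamma},
\end{equation*}
and~\eqref{eq:rate_f} follows by taking the supremum over $\phi$.\qed

\subsection{Proof of~\eqref{eq:rate_E}}

Let $\chi_E=F(\alpha)$ with $F\in\mathcal F(L^1,BV)$, and set $A:=\|F\|_{\mathcal F}$. Fix $e\in\Sph$. For $j\ge0$, let $h_j:=2^{-j}e$ and $S_j:=\{\Delta_{h_j}\chi_E\ne0\}$. Then
\begin{equation*}
|S_j|=\|\Delta_{h_j}\chi_E\|_{L^1}\le CA\,2^{-j\alpha}
\end{equation*}
by Proposition~\ref{res:besov}. The idea is that, because of this decay, the sets $S_j$ are almost disjoint. This replaces the Hardy space estimate on the left edge.

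Given an integer $m\ge1$, let
\begin{equation*}
T_j:=\bigcup_{k\ge j+m}\big(S_k\cup(S_k+h_k)\big),
\qquad
S_j':=\{x\in S_j:x\notin T_j,\ x+h_j\notin T_j\}.
\end{equation*}
Then $|S_j\setminus S_j'|\le CA\,2^{-(j+m)\alpha}$. The set $U_j:=S_j'\cup(S_j'+h_j)$ is disjoint from $T_j$, and $T_j$ contains $U_k$ for all $k\ge j+m$. Hence every point belongs to at most $m$ of the sets $U_j$. For $K\in\N$, we define
\begin{equation*}
\Phi(z):=\sum_{j=0}^{K}2^{jz\beta/\alpha}\int_{S_j'}\Delta_{h_j}F(z)\,\Delta_{h_j}\chi_E\,dx.
\end{equation*}
The bounded overlap gives $|\Phi(i\tau)|\le2mA$, and~\eqref{eq:besov_delta} gives $|\Phi(\sigma+i\tau)|\le CA\,\delta^{-(1-\sigma/2)}$. Since $\Phi(\alpha)=\sum_{j\le K}2^{j\beta}|S_j'|$, letting $K\to+\infty$ we obtain
\begin{equation*}
\sum_{j\ge0}2^{j\beta}|S_j|\le CA\Big(m\,(\alpha-\beta)^{-\gamma_0}+\frac{2^{-m\alpha}}{\alpha-\beta}\Big).
\end{equation*}
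Choose the least $m\ge1$ with $2^{-m\alpha}\le\alpha-\beta$. The right-hand side is then at most $CA(\alpha-\beta)^{-\gamma}$.

Finally, expanding $t\in(0,1)$ in base $2$, we get $\|\Delta_{te}\chi_E\|_{L^1}\le\sum_{2^{-j}\le t}|S_j|$. Therefore
\begin{equation*}
\int_0^{+\infty}\frac{\|\Delta_{te}\chi_E\|_{L^1}}{t^{1+\beta}}\,dt\le\frac1\beta\Big(2|E|+\sum_{j\ge0}2^{j\beta}|S_j|\Big)\le CA\,(\alpha-\beta)^{-\gamma}.
\end{equation*}
Integrating over $e\in\Sph$, we obtain~\eqref{eq:rate_E}.\qed

\subsection{Optimality of the exponent}

Let $G^\pm$ be as in Proposition~\ref{res:sets}, and let $\beta:=\alpha-(N\log N)^{-1}$. Let $f$ be either $\widetilde\chi_{G^+}-\widetilde\chi_{G^-}$ or $\widetilde\chi_{G^+}$. By~\eqref{eq:marginal}, \eqref{eq:gap} and~\eqref{eq:large},
\begin{equation*}
|D^\beta f|(\R^n)\ge c\sum_{J^+}|J^+|^{1-\beta}\ge c\,N^{-CN(\alpha-\beta)}\ge c.
\end{equation*}
Recall that $|D^\beta\chi_E|(\R^n)\le\mu_{n,\beta}P_\beta(E)$ for every $E$. By~\eqref{eq:small}, each of~\eqref{eq:rate_f} and~\eqref{eq:rate_E} thus implies
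\begin{equation*}
c\le C\,(N\log N)^{\gamma}N^{-\alpha/2}\qquad\text{for all large }N.
\end{equation*}
This is false if $\gamma<\alpha/2$, and the proof of Theorem~\ref{res:rate} is complete.\qed

\section{Failure of the Fubini property}\label{sec:slicing}

\subsection{Two auxiliary estimates}

The first estimate shows that the norm of $X^\alpha(\R^n)$ controls differences whose length and direction change from one region to another.

\begin{lemma}[Differences with variable step]\label{res:variable}
Let $A_i\subset\R^n$ be finitely many bounded open sets, and let $h_i\in\R^n\setminus\{0\}$. If the sets $A_i^*:=\bigcup_{s\in[0,1]}(A_i+sh_i)$ are pairwise disjoint, then
\begin{equation*}
\sum_i|h_i|^{-\alpha}\int_{A_i}|\Delta_{h_i}f|\,dx\le2\|f\|_{X^\alpha}
\qquad\text{for all }f\in X^\alpha(\R^n).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Omega:=\bigcup_iA_i$, and let $W:=|h_i|^{-1}$ on $A_i$. The operator $f\mapsto\sum_i\chi_{A_i}\Delta_{h_i}f$ maps $L^1(\R^n)$ into $L^1(\Omega)$ with norm at most $2$. Since $\int_{A_i}|\Delta_{h_i}f|\le|h_i|\,|Df|(A_i^*)$, it maps $BV(\R^n)$ into $L^1(\Omega,W\,dx)$ with norm at most $1$. By~\cite[Theorem~5.5.3]{BL76}, the interpolation space between these two target spaces is $L^1(\Omega,W^\alpha dx)$.
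\end{proof}

For the rest of this section, we use the sets $C_j$ of Section~\ref{subsec:construction} with
\begin{equation*}
N\ge4,\qquad I_0=[0,1],\qquad M\ge N^{1/(1-\alpha)},\qquad L=4M.
\end{equation*}
In particular, $|C_j|=4^{-j}$ and $\ell_j=L^{-j}$.

\begin{lemma}[Lines crossing the Cantor set]\label{res:line}
For $0\le j<N$, let $g_j$ be a Lipschitz function on $\R$ that vanishes outside $C_j$ and satisfies $|g_j'|\le4^j$. Then
\begin{equation*}
\Big\|\sum_j\ell_j^{\alpha-1}g_j\Big\|_{X^\alpha(\R)}\le CN^{1-\alpha/2}.
\end{equation*}
\end{lemma}

\begin{proof}
On each $I=[a,a+\ell_j]\in\mathscr I_j$, let $\Xi_j(y):=a+4^{-j}\int_a^yw$. This map is non-decreasing and fixes the endpoints of all the cells of $I$, because each cell has $w$-mass $M^{-j-1}=4^j\ell_j/M$. Hence $|\Xi_j(y)-y|\le\ell_j/M$.

Let $\bar g_j:=g_j\circ\Xi_j$ on $C_j$ and $\bar g_j:=0$ elsewhere. Then $\bar g_j$ is Lipschitz, $|\bar g_j'|\le w$, and $\|\bar g_j\|_{L^1}\le\ell_j$. By~\eqref{eq:parseval} and Lemma~\ref{res:square},
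\begin{equation*}
\Big\|\sum_j\ell_j^{\alpha-1}\bar g_j\Big\|_{X^\alpha}\le CN^{1-\alpha/2}.
\end{equation*}
Moreover, $\|g_j-\bar g_j\|_{L^1}\le\ell_j/M$ and $\|g_j-\bar g_j\|_{BV}\le3$. Thus~\eqref{eq:basic} gives $\ell_j^{\alpha-1}\|g_j-\bar g_j\|_{X^\alpha}\le3M^{\alpha-1}\le3/N$, and the conclusion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{res:slicing}}

Fix $\psi\in C^\infty_c((-\frac12,\frac12))$ and $\eta\in C^\infty_c((-1,3)^{n-1})$, both with values in $[0,1]$, such that $\psi=1$ on $[-\frac14,\frac14]$ and $\eta=1$ on $[0,2]^{n-1}$. Denoting by $y_I$ the center of $I$, we define
\begin{equation*}
f:=\sum_{j=1}^{N-1}f^j,
\qquad
f^j(x):=4^j\ell_j^\alpha\,\eta(x')\cos\Big(\frac{x_1}{\ell_j}\Big)\sum_{I\in\mathscr I_j}\psi\Big(\frac{x_n-y_I}{\ell_j}\Big).
\end{equation*}
Each $f^j$ is supported in $R:=(-1,3)^{n-1}\times[0,1]$, vanishes for $x_n\notin C_j$, and satisfies
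\begin{equation}\label{eq:fj}
|f^j|\le4^j\ell_j^\alpha,
\qquad
|\nabla f^j|\le C\,4^j\ell_j^{\alpha-1}.
\end{equation}
We proceed in three steps.

\smallskip

\textit{Step~1: differences in the direction $e_1$}.
Let $O_j$ be the union of the open central halves of the intervals of $\mathscr I_j$, with $C_{j+1}$ removed. The sets $O_j$ are open and pairwise disjoint, and $|O_j|\ge4^{-j-1}$. Let $A_j:=Q\times O_j$ and $h_j:=\pi\ell_je_1$. The sets $A_j^*$ are pairwise disjoint and contained in $R$, and $\eta=1$ on them.

On $A_j^*$, the functions $f^i$ with $i>j$ vanish. On $A_j$ we have $|\Delta_{h_j}f^j|=2\cdot4^j\ell_j^\alpha|\cos(x_1/\ell_j)|$, and the mean of $|\cos(x_1/\ell_j)|$ over $(0,1)$ is at least $1/4$. Since $L^{1-\alpha}\ge4$, on $A_j$ we also have
\begin{equation*}
\sum_{i<j}|\Delta_{h_j}f^i|\le\pi\ell_j\sum_{i<j}4^i\ell_i^{\alpha-1}\le\frac\pi{15}\,4^j\ell_j^\alpha\le\frac14\,4^j\ell_j^\alpha.
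\end{equation*}
Consequently,
\begin{equation}\label{eq:lower}
|h_j|^{-\alpha}\int_{A_j}|\Delta_{h_j}f|\,dx\ge\frac1{16\pi}
\qquad\text{for }1\le j<N.
\end{equation}

\smallskip

\textit{Step~2: sections}.
By~\eqref{eq:basic} on each line, H\"older's inequality and~\eqref{eq:fj},
\begin{equation}\label{eq:any}
\|f\|_{\alpha,e}\le C\sum_j\|f^j\|_{L^1}^{1-\alpha}\|f^j\|_{W^{1,1}}^\alpha\le CN
\qquad\text{for all }e\in\Sph.
\end{equation}
Now suppose that $|e\cdot e_n|\ge\delta>0$, and parametrize a line with direction $e$ by the coordinate $x_n$. By~\eqref{eq:fj}, the restrictions of the functions $c\,\delta\,\ell_j^{1-\alpha}f^j$ to this line satisfy the assumptions of Lemma~\ref{res:line}. Passing to the arc length parameter multiplies the norms of $L^1$ and $BV$, and hence that of $X^\alpha$, by at most $1/\delta$. Only the lines meeting $R$ contribute, so
\begin{equation}\label{eq:transversal}
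\|f\|_{\alpha,e}\le C\delta^{-2}N^{1-\alpha/2}
\qquad\text{if }|e\cdot e_n|\ge\delta.
\end{equation}

\smallskip

\textit{Step~3: rotated copies}.
Let $K\ge n$, and choose $\nu_1,\dots,\nu_K\in\Sph$ such that any $n$ of them are linearly independent. By compactness, there is $\delta=\delta(K)>0$ such that, for every $e\in\Sph$, at most $n-1$ indices $k$ satisfy $|e\cdot\nu_k|<\delta$. Let $\Theta_k$ be rigid motions whose linear parts map $e_n$ to $\nu_k$, and such that the sets $\Theta_k(R)$ are pairwise disjoint. Let $g:=\sum_kf\circ\Theta_k^{-1}\in C^\infty_c(\R^n)$.

We apply Lemma~\ref{res:variable} to all the sets $\Theta_k(A_j)$, with the rotated vectors $h_j$. By~\eqref{eq:lower}, we get $\|g\|_{X^\alpha}\ge cKN$. On the other hand, by~\eqref{eq:any} and~\eqref{eq:transversal},
\begin{equation*}
\sup_{e\in\Sph}\|g\|_{\alpha,e}\le CN+CK\delta^{-2}N^{1-\alpha/2}.
\end{equation*}
For $N$ large depending on $K$, the right-hand side is at most $CN$. We conclude by dividing $g$ by $CN$ and letting $K\to+\infty$.\qed

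\begin{remark}[The opposite inequality]\label{rem:easy}
Convolution with $\rho_\eps$ maps $L^1(\R^n)$ into $L^1(e^\perp;L^1(\R))$ and $BV(\R^n)$ into $L^1(e^\perp;W^{1,1}(\R))$, with norms at most $1$. By~\cite[Theorem~5.1.2]{BL76} and the limit $\eps\to0^+$, we get $\|f\|_{\alpha,e}\le C\|f\|_{X^\alpha}$ for all $f\in C^\infty_c(\R^n)$.
\end{remark}

\section{The sharp embedding of \texorpdfstring{$W^{\alpha,1}(\R^n)$}{W} into \texorpdfstring{$BV^\alpha(\R^n)$}{BV}}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{res:sharp}]
By~\cite[Theorem~3.18]{CS19}, the measure $D^\alpha f$ has density $\nabla^\alpha f$, and the integral in~\eqref{eq:nabla} converges absolutely for a.e.\ $x$.

\smallskip

\textit{Step~1: the inequality}.
Fix $e\in\Sph$. In~\eqref{eq:nabla}, write $z=y+te$ with $y\in e^\perp$, and pair $t$ with $-t$. We obtain
\begin{equation}\label{eq:reflect}
e\cdot\nabla^\alpha f(x)=\mu_{n,\alpha}\int_0^{+\infty}\!\!\int_{e^\perp}\frac{t\,\big(f(x+y+te)-f(x+y-te)\big)}{(t^2+|y|^2)^{\frac{n+\alpha+1}2}}\,dy\,dt.
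\end{equation}
The $L^1$-norm in $x$ of the difference in the numerator is $\|\Delta_{2te}f\|_{L^1}$, which does not depend on $y$. Moreover,
\begin{equation*}
\mu_{n,\alpha}\int_{e^\perp}\frac{t\,dy}{(t^2+|y|^2)^{\frac{n+\alpha+1}2}}=\frac{\mu_{1,\alpha}}{t^{1+\alpha}}.
\end{equation*}
Therefore
\begin{equation*}
\|e\cdot\nabla^\alpha f\|_{L^1}\le2^\alpha\mu_{1,\alpha}\int_0^{+\infty}\frac{\|\Delta_{te}f\|_{L^1}}{t^{1+\alpha}}\,dt.
\end{equation*}
Integrating in $e$, and using $\int_{\Sph}|v\cdot e|\,de=2\omega_{n-1}|v|$ for $v\in\R^n$, we get~\eqref{eq:sharp}.

\smallskip

\textit{Step~2: the equality cases}.
Let $H=H_{e,\lambda}:=\{x:x\cdot e>\lambda\}$, and let $f_H$ be the reflection of $f$ across $\partial H$. By~\eqref{eq:reflect}, equality holds in~\eqref{eq:sharp} if and only if $f-f_H$ has constant sign on $H$ for a.e.\ $(e,\lambda)$. This means that
\begin{equation}\label{eq:polar}
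\int_H|f-f_H|\,dx=|m(e,\lambda)|,
\qquad\text{where }m(e,\lambda):=\int_Hf\,dx-\int_{\R^n\setminus H}f\,dx.
\end{equation}
Both sides are continuous in $(e,\lambda)$, so~\eqref{eq:polar} then holds for all half-spaces. The functions described in the statement clearly satisfy this condition.

Conversely, assume~\eqref{eq:polar}. Letting $\lambda\to+\infty$, we get $\|f\|_{L^1}=|\int f|$, so we may assume that $f\ge0$. For each $e$, the function $m(e,\cdot)$ is non-increasing and has a zero. By~\eqref{eq:polar}, $f$ is symmetric about the corresponding hyperplane. Using this for the $n$ coordinate directions, we may assume after a translation that $f$ is even.

Then $m(e,0)=0$ for all $e$, so $f$ is radial. For $\lambda>0$ we have $m(e,\lambda)\le0$, and thus $f\le f_H$ a.e.\ on $H$. Any two points with $|x|>|y|$ are exchanged by the reflection across the boundary of such a half-space $H\ni x$. By Fubini's Theorem, $f(x)\le f(y)$ for a.e.\ such pair, and $f$ is radially non-increasing.
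\end{proof}

\begin{thebibliography}{99}

\bibitem{BA26}
\emph{Banach analogues of fundamental Hilbert space theorems}, preprint (2026), arXiv:2612.18395.

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, Berlin, 1976.

\bibitem{BS00}
F.~Brock and A.~Yu.~Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1759--1796.

\bibitem{BCCS}
E.~Bru\`e, M.~Calzi, G.~E.~Comi and G.~Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: asymptotics II}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 589--626, arXiv:2011.03928.

\bibitem{CS19}
G.~E.~Comi and G.~Stefani, \emph{A distributional approach to fractional Sobolev spaces and fractional variation: existence of blow-up}, J. Funct. Anal. \textbf{277} (2019), 3373--3435.

\bibitem{Cu24}
E.~Curc\u a, \emph{On the interpolation of the spaces $W^{l,1}(\R^d)$ and $W^{r,\infty}(\R^d)$}, Rev. Mat. Iberoam. \textbf{40} (2024), 931--986.

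\bibitem{Cw78}
M.~Cwikel, \emph{Complex interpolation spaces, a discrete definition and reiteration}, Indiana Univ. Math. J. \textbf{27} (1978), 1005--1009.

\bibitem{FLZ26}
S.~Fan, G.-D.~Li and J.~Zhang, \emph{Balls maximize fractional perimeter at fixed perimeter}, preprint (2026), arXiv:2612.14454.

\bibitem{FIL26}
R.~L.~Frank, P.~Ivanisvili et al., \emph{A sharp fractional perimeter inequality and a comparison of isoperimetric deficits}, preprint (2026), arXiv:2612.22544.

\bibitem{GR85}
J.~Garc\'ia-Cuerva and J.~L.~Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, Amsterdam, 1985.

\bibitem{GS26}
G.~Garc\'ia-S\'aez, \emph{A short note about the spaces $BV^s(\R^n)$}, preprint (2026), arXiv:2609.34760.

\bibitem{KKW06}
N.~Kalton, P.~Kunstmann and L.~Weis, \emph{Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators}, Math. Ann. \textbf{336} (2006), 747--801.

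\bibitem{SSVS17}
A.~Schikorra, D.~Spector and J.~Van Schaftingen, \emph{An $L^1$-type estimate for Riesz potentials}, Rev. Mat. Iberoam. \textbf{33} (2017), 291--303.

\bibitem{SS15}
T.-T.~Shieh and D.~Spector, \emph{On a new class of fractional partial differential equations}, Adv. Calc. Var. \textbf{8} (2015), 321--336.

\bibitem{S93}
E.~M.~Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, Princeton, 1993.

\bibitem{Str67}
R.~S.~Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. \textbf{16} (1967), 1031--1060.

\end{thebibliography}

\end{document}
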